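\documentclass[a4paper,11pt]{article}
\usepackage{geometry,amsmath,amssymb,amsthm}

\newcommand{\Lmu}{\mathrm{L}_\mu}
\newcommand{\CTLs}{\mathrm{CTL}^*}
\newcommand{\ATLs}{\mathrm{ATL}^*}
\newcommand{\AMC}{\mathrm{AMC}}
\newcommand{\CG}{\mathrm{CG}}
\newcommand{\sz}{\mathrm{sz}}
\newcommand{\dg}{\mathrm{dag}}
\newcommand{\Dom}{\mathrm{Dom}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\bbA}{\mathbb{A}}
\newcommand{\bbB}{\mathbb{B}}
\newcommand{\tE}{\mathsf{E}}
\newcommand{\tG}{\mathsf{G}}
\newcommand{\tF}{\mathsf{F}}
\newcommand{\tX}{\mathsf{X}}
\newcommand{\tU}{\mathbin{\mathsf{U}}}
\newcommand{\coal}[1]{\langle\!\langle #1\rangle\!\rangle}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

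\title{A coloring game for the $\mu$-calculus\\ and the succinctness of $\CTLs$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We introduce a coloring game that gives lower bounds on the size of formulas of the modal $\mu$-calculus $\Lmu$. The game develops the chromatic number argument of Hella and Vilander. Their lower bound is the logarithm of a number of colors, whereas ours is linear in the number of colors. Using the game, we show that every $\Lmu$-sentence equivalent to the $\CTLs$-formula $\tE\tG(q\to\tX^{2n}p)$ has size doubly exponential in $n$. Hence Dam's doubly exponential translation of $\CTLs$ into $\Lmu$ is optimal. Earlier lower bounds were singly exponential. We also show that translating $\ATLs$ into the alternating-time $\mu$-calculus costs exactly three exponentials. For clean sentences, both lower bounds hold even if repeated subformulas are counted only once.
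\end{abstract}

\section{Introduction}

The modal $\mu$-calculus $\Lmu$ often serves as a common language into which other temporal logics are translated. How useful such a translation is depends on how much it enlarges formulas. If every translation must enlarge some formulas by a function $f$, then the translated logic is $f$ times more succinct than $\Lmu$ on the properties that both can express.

For CTL the translation is linear. For the full branching-time logic $\CTLs$ \cite{EH}, Dam \cite{Dam} gave a translation that is doubly exponential in the worst case. Later work obtained smaller translations by extending the target language. Bhat and Cleaveland \cite{BC} use systems of equations and get a single exponential, and Cranen, Groote and Reniers \cite{CGR} use data parameters and get a linear bound. In the other direction, Wilke \cite{Wilke} proved an exponential lower bound for the formulas $\tE(\tF p_1\land\dots\land\tF p_n)$, and Adler and Immerman \cite{AI} raised it to $n!$ when the target is CTL. To our knowledge, it has remained open whether the second exponential in Dam's translation is necessary. There is a similar gap, one exponential higher, for the translation of $\ATLs$ into the alternating-time $\mu$-calculus $\AMC$ \cite{AHK,dAHM}.

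Lower bounds of this kind are usually proved with automata or with formula size games; see e.g.\ \cite{AI,FI,Pfau}. The starting point of the present paper is the work of Hella and Vilander \cite{HV}, who defined formula size games for modal logic and for $\Lmu$. They take a family of models from a level of the cumulative hierarchy and view it as a complete graph. A formula can tell the models apart only by, in effect, coloring this graph, and so its size is at least the logarithm of the chromatic number. This gives a non-elementary gap between first-order logic and $\Lmu$.

A direct count of this kind cannot settle the question for $\CTLs$. It treats all $m$ subformulas alike and allows them $2^m$ colors. It is therefore equally valid for systems of equations, where a single exponential suffices.

We keep the two ingredients of their argument, colorings and power sets, but use them at every depth of the models instead of once. The new observation is that, at any one depth, only about $\log m$ of the subformulas need to be controlled. If these are suitably chosen, then two models that are bisimilar to a sufficient depth, and agree on the chosen subformulas along the way, agree on the whole formula. Thus a formula of size $m$ has only $2m$ colors available at each depth. We express this as a game between two players, S and D. Each coloring chosen by S shrinks the family of models that D can use, and D restores the family by passing to its power set.

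We use the game to prove that the formula $\tE\tG(q\to\tX^{2n}p)$, which has size $2n+5$ and two proposition symbols, requires $\Lmu$-sentences of size $2^{2^{n-O(\log n)}}$. The result holds already on finite models, and it places no restriction on alternation or guardedness. Provided that different fixed points bind different variables, it also holds for the number of distinct subformulas. The same argument gives a doubly exponential gap between the two-way and the ordinary $\mu$-calculus on trees, and a triply exponential gap between $\ATLs$ and $\AMC$. The bounds for $\CTLs$ and $\ATLs$ are optimal up to the constant in the topmost exponent.

Several parts of the proof have predecessors. Gruber and Holzer \cite{GH} bound the size of regular expressions through the fact that their cycle rank, in the sense of Eggan \cite{Eggan}, is logarithmic in their size. Our sweeping sequences are a form of the graph searching strategies that come with small cycle rank \cite{Gruber}. Languages of walks in a complete graph were used for lower bounds by Ehrenfeucht and Zeiger \cite{EZ}. These results on words do not transfer to our problem, since on a single path our property has an $\Lmu$-definition of linear size. For $\Lmu$ itself, the closest result we know is the theorem of Berwanger, Gr\"adel and Lenzi \cite{BGL}, which bounds the number of variables by means of a searching game. Building indistinguishable trees layer by layer resembles the ``confusion'' arguments of Boja\'nczyk, Straubing and Walukiewicz \cite{BSW}, and playing two winning strategies against each other goes back to Karchmer and Wigderson \cite{KW}.

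Section 2 fixes the logics and the measures of size. Section 3 defines the game and proves that it yields lower bounds. Section 4 contains the strategy of D and the result for $\CTLs$, and Section 5 treats $\ATLs$. We conclude in Section 6.

\section{Preliminaries}

We recall here only what the proofs need. For more background see \cite{BS} on the $\mu$-calculus and \cite{EH} on $\CTLs$. All logarithms are binary.

\subsection*{Kripke models and temporal logic}

Let $\Phi$ be a finite set of proposition symbols. Subsets of $\Phi$ are called \emph{letters}. A \emph{Kripke model} is a triple $(W,R,\lambda)$, where $W$ is a set of states, $R\subseteq W\times W$, and $\lambda$ assigns a letter to each state. We assume that every state has a successor, and all paths are infinite.

The linear-time operators $\tX$, $\tU$, $\tF$ and $\tG$ have their usual meaning. If $\psi$ is a linear-time formula, then the $\CTLs$-formula $\tE\psi$ holds at a state if some path from that state satisfies $\psi$.

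\subsection*{Modal $\mu$-calculus}

The formulas of $\Lmu$ are given by the grammar
\[
\varphi::=\top\mid\bot\mid p\mid\neg p\mid\varphi\lor\varphi\mid\varphi\land\varphi\mid\Diamond\varphi\mid\Box\varphi\mid Z\mid\mu Z.\varphi\mid\nu Z.\varphi .
\]
The first four kinds of formulas are \emph{literals}, and formulas $\Diamond\varphi$ and $\Box\varphi$ are \emph{modal}. A \emph{sentence} has no free variables. We regard subformulas as strings, so one subformula may have many occurrences. A sentence is \emph{clean} if for each variable $Z$ it has at most one subformula of the form $\mu Z.\theta$ or $\nu Z.\theta$. This subformula is the \emph{binder} of $Z$.

The \emph{graph} of a clean sentence $\varphi$ has the subformulas of $\varphi$ as its vertices. There is a \emph{forward edge} from each formula to each of its immediate subformulas, and a \emph{back edge} from each variable to its binder.

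We use the standard evaluation game of a clean sentence \cite{BS,KMV}. Its positions are pairs $(\theta,s)$ of a subformula and a state, and each move follows an edge of the graph. The verifier chooses at $\lor$ and $\Diamond$, and the falsifier at $\land$ and $\Box$. The state changes, to a successor, only at modal formulas. A play that reaches a literal is decided by the truth value of the literal. The winner of an infinite play depends only on its sequence of subformulas, and not on any finite prefix of that sequence. Every position is won by exactly one player, and $\varphi$ holds at $s$ if and only if the verifier wins $(\varphi,s)$.

We say that a subformula $\theta$ is \emph{true at $s$} if the verifier wins $(\theta,s)$, and \emph{false at $s$} otherwise. Then $\Diamond\theta$ is true at $s$ exactly when $\theta$ is true at some successor of $s$, and dually for $\Box\theta$.

\subsection*{Formula size}

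\begin{definition}
The \emph{size} $\sz(\varphi)$ of a formula is the number of nodes in its syntax tree, where a literal is a single node. Its \emph{DAG-size} $\dg(\varphi)$ is the number of its distinct subformulas.
\end{definition}

The first measure is that of \cite{HV}. Renaming bound variables makes any sentence clean without changing its size, and $\dg(\varphi)\le\sz(\varphi)$. So a lower bound on the DAG-size of clean sentences is also a lower bound on the size of all sentences. These measures differ from closure size and from the size of equation systems; see \cite{BFL,KMV} for comparisons.

The known upper bounds can be obtained as follows. By Beki\v{c}'s principle \cite{AN}, a system of $K$ equations of size at most $S$, arranged in $h$ alternating blocks, unfolds into a sentence of size at most $(S+1)^{(K+1)^h}$. Indeed, on a branch of the unfolding a variable is bound again only after a variable of an outer block has been bound, so a branch has fewer than $(K+1)^h$ binders. For a formula $\tE\psi$ of size $m$, a B\"uchi automaton for $\psi$ gives $K,S=2^{O(m)}$ and $h=2$ \cite{BC}. For an $\ATLs$-formula $\coal{A}\psi$, a deterministic parity automaton gives $K,S=2^{2^{O(m)}}$ and $h=2^{O(m)}$ \cite{dAHM,Piterman}. Nested quantifiers are handled by substitution, which multiplies at most $m$ such bounds. The resulting sizes are $2^{2^{O(m)}}$ for $\CTLs$ and $2^{2^{2^{O(m)}}}$ for $\ATLs$.

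\subsection*{Separating sets by formulas}

Let $\bbA$ and $\bbB$ be sets of states of a Kripke model. A sentence \emph{separates $\bbA$ from $\bbB$} if it holds at every state of $\bbA$ and at no state of $\bbB$. It \emph{defines} $\bbA$ if it separates $\bbA$ from its complement $\overline{\bbA}$.

\section{The coloring game for $\Lmu$}

As in \cite{HV}, S claims that two sets can be separated with a given resource, and D disputes the claim. Here the resource is a number of colors. S has to announce his colorings first, and D then tries to survive a bisimulation game in which the colors must be respected.

\begin{definition}
Let $\bbA$ and $\bbB$ be sets of states of a Kripke model $(W,R,\lambda)$, and let $k\ge1$. The \emph{coloring game} $\CG_k(\bbA,\bbB)$ begins with two moves.
\begin{itemize}
\item S chooses a number $T$ and colorings $c_1,\dots,c_T:W\to\{1,\dots,k\}$. For $t>T$ we let $c_t$ be constant.
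\item D chooses a position $(t,s,s')$ with $t\ge T$, $s\in\bbA$ and $s'\in\bbB$.
\end{itemize}
In a position $(t,s,s')$, D wins if $t=0$. If $t>0$ and either $\lambda(s)\ne\lambda(s')$ or $c_t(s)\ne c_t(s')$, then S wins. Otherwise S replaces one of the two states by a successor, D replaces the other one by a successor, and $t$ is decreased by one.
\end{definition}

Once the colorings are fixed, we write $s\approx_t s'$ if D can win from $(t,s,s')$. Two sets of states are \emph{$t$-matched} if every member of either set is $\approx_t$-related to some member of the other. Thus $\approx_0$ relates all pairs. For $t>0$ we have $s\approx_t s'$ if and only if $s$ and $s'$ have the same letter, the same color under $c_t$, and $(t-1)$-matched sets of successors. Each $\approx_t$ is reflexive and symmetric.

Our goal is to turn a separating sentence into a winning strategy for S. For the rest of this section we fix a clean sentence $\varphi$. A \emph{walk} is a nonempty finite sequence of subformulas that follows the edges of the graph of $\varphi$. A nonempty set $V$ of subformulas is \emph{strongly connected} if any member can be reached from any other by a walk inside $V$. The \emph{components} of a set are its maximal strongly connected subsets.

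We say that $\theta$ \emph{dominates} $\xi$ if every walk from $\varphi$ to $\xi$ along forward edges contains $\theta$. Let $\Dom(\theta)$ be the set of subformulas dominated by $\theta$. Domination is reflexive and transitive, and every member of $\Dom(\theta)$ other than $\theta$ is a proper subformula of $\theta$. Since $\varphi$ is a clean sentence, each variable is dominated by its binder.

\begin{lemma}\label{dom}
\begin{enumerate}
\item Every edge that enters $\Dom(\theta)$ from the outside ends in $\theta$.
\item If $V$ is strongly connected and $\theta$ is a member of $V$ of maximal size, then $V\subseteq\Dom(\theta)$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. Let $(\xi,\xi')$ be an edge with $\xi'\in\Dom(\theta)$ and $\xi'\ne\theta$. We show that $\xi\in\Dom(\theta)$. If the edge is a forward edge, then every forward walk from $\varphi$ to $\xi$ extends to $\xi'$, and so it contains $\theta$. If it is a back edge, then $\xi'$ dominates $\xi$, and the claim follows by transitivity.

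2. Suppose that $V\not\subseteq\Dom(\theta)$. As $V$ is strongly connected, some edge leads from a formula $\xi\in V\setminus\Dom(\theta)$ into $\Dom(\theta)$. By the first part it ends in $\theta$. It is not a forward edge, since then $\xi$ would be larger than $\theta$. It is not a back edge either, since then $\theta$ would dominate $\xi$. This is a contradiction.
\end{proof}

\begin{lemma}\label{center}
Every strongly connected set $V$ has a member $\theta$ such that each component of $V\setminus\{\theta\}$ has at most $|V|/2$ elements.
\end{lemma}

\begin{proof}
Among the $\theta\in V$ with $|V\cap\Dom(\theta)|>|V|/2$, choose one of minimal size. Such a formula exists by Lemma~\ref{dom}(2). Let $V'$ be a component of $V\setminus\{\theta\}$. By Lemma~\ref{dom}(1), $V'$ is either disjoint from $\Dom(\theta)$ or contained in it. In the first case $|V'|<|V|/2$. In the second case let $\xi$ be a member of $V'$ of maximal size. Then $\xi$ is smaller than $\theta$, so Lemma~\ref{dom}(2) and the choice of $\theta$ give $|V'|\le|V\cap\Dom(\xi)|\le|V|/2$.
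\end{proof}

The next definition describes which subformulas S should watch in each round.

\begin{definition}
Let $T\ge1$. A sequence $(H_1,\dots,H_T)$ of sets of subformulas \emph{sweeps} a set $V$ if, whenever a walk inside $V$ is written as a concatenation $P_1\cdots P_T$ of $T$ walks, some $P_t$ contains a member of $H_t$.
\end{definition}

\begin{lemma}\label{sweep}
Let $V$ be a nonempty set of subformulas whose components have at most $m$ elements each. Then $V$ is swept by a sequence of sets of cardinality at most $1+\log m$.
\end{lemma}

\begin{proof}
We use induction on $|V|$. If $|V|=1$, the one-term sequence $(V)$ sweeps $V$.

Assume that $|V|\ge2$ and that $V$ is strongly connected. Take $\theta$ from Lemma~\ref{center}. By the induction hypothesis, $V\setminus\{\theta\}$ is swept by sets of cardinality at most $1+\log(|V|/2)\le\log m$. We add $\theta$ to each of these sets. A walk inside $V$ either contains $\theta$ or lies inside $V\setminus\{\theta\}$, so the new sequence sweeps $V$.

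Assume then that $V$ has several components. List them as $V_1,\dots,V_r$ so that no edge leads to an earlier component. The induction hypothesis gives a sweeping sequence for each $V_i$, and we concatenate these sequences in order. Suppose that a walk $P_1\cdots P_T$ inside $V$ avoids the resulting sets. Call the part of the walk that corresponds to the sequence for $V_i$ its $i$th phase. If the $i$th phase starts in $V_i\cup\dots\cup V_r$, then it cannot end in $V_i$, because it would then lie entirely inside $V_i$ and avoid a sequence that sweeps $V_i$. By induction on $i$, the $i$th phase ends in $V_{i+1}\cup\dots\cup V_r$. For $i=r$ this is impossible.
\end{proof}

Say that a subformula \emph{splits} $(s,s')$ if it is true at $s$ and false at $s'$. The following lemma is the only place where the semantics of fixed points is needed.

\begin{lemma}\label{descent}
If $\lambda(s)=\lambda(s')$ and $\theta$ splits $(s,s')$, then there is a walk from $\theta$ to a modal formula such that every formula on the walk splits $(s,s')$.
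\end{lemma}

\begin{proof}
Fix a winning strategy for the verifier from $(\theta,s)$ and one for the falsifier from $(\theta,s')$. We build a sequence of subformulas starting from $\theta$. At disjunctions we follow the first strategy, at conjunctions the second, and at binders and variables the only outgoing edge. We stop when we reach a literal or a modal formula.

The sequence gives a play at the state $s$ that is consistent with the first strategy, and a play at $s'$ that is consistent with the second. Hence all its members split $(s,s')$. It is not infinite, since the two plays would then have the same winner. It does not end in a literal, since $\lambda(s)=\lambda(s')$. So it ends in a modal formula.
\end{proof}

\begin{theorem}\label{sound}
If a clean sentence $\varphi$ with $\dg(\varphi)=m$ separates $\bbA$ from $\bbB$, then S has a winning strategy in $\CG_{2m}(\bbA,\bbB)$.
\end{theorem}

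\begin{proof}
By Lemma~\ref{sweep}, the set of all subformulas is swept by a sequence of sets of cardinality at most $1+\log m$. We number this sequence backwards, as $(H_T,\dots,H_1)$. S lets $c_i(s)$ be the set of those members of $H_i$ that are true at $s$. Each $c_i$ takes at most $2m$ values.

Suppose that D could now win. Then there are $t\ge T$, $s_t\in\bbA$ and $s'_t\in\bbB$ with $s_t\approx_t s'_t$. The sentence $\theta_t:=\varphi$ splits $(s_t,s'_t)$.

Let $i\ge1$, and assume that $s_i\approx_i s'_i$ and that $\theta_i$ splits $(s_i,s'_i)$. Lemma~\ref{descent} gives a walk $P_i$ of formulas splitting $(s_i,s'_i)$, which leads from $\theta_i$ to a formula $\Diamond\theta_{i-1}$ or $\Box\theta_{i-1}$. In the first case we choose a successor $s_{i-1}$ of $s_i$ where $\theta_{i-1}$ is true. In the second case we choose a successor $s'_{i-1}$ of $s'_i$ where $\theta_{i-1}$ is false. In both cases we choose a successor of the other state so that $s_{i-1}\approx_{i-1}s'_{i-1}$. Then $\theta_{i-1}$ splits $(s_{i-1},s'_{i-1})$, and we can continue.

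The concatenation $P_T\cdots P_1$ is a walk. For $1\le i\le T$ we have $c_i(s_i)=c_i(s'_i)$, so no member of $H_i$ splits $(s_i,s'_i)$. Thus no $P_i$ meets $H_i$, which contradicts the choice of the sequence.
\end{proof}

\begin{remark}
Lemma~\ref{dom} says, in effect, that the graph of a clean sentence is a reducible flow graph. The graph of an equation system need not be reducible, and making a graph reducible can require exponential growth \cite{CFT}. This is why the game can prove bounds that are false for equation systems.
\end{remark}

\section{Succinctness of $\CTLs$ over $\Lmu$}

We now apply the game to $\CTLs$. The strategy of D is given in a general form, since we use it again in Section 5.

\subsection{A property of paths}

Let $\Phi=\{p,q\}$. For $n\ge2$ we define
\[
\psi_n:=\tG(\neg q\lor\tX^{2n}p)\qquad\text{and}\qquad\alpha_n:=\tE\psi_n .
\]
Thus $\alpha_n$ says that on some path every request $q$ is granted $2n$ steps later. Its size is $2n+5$.

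If every state has exactly one successor, then $\alpha_n$ is equivalent to $\nu Z.((\neg q\lor\Diamond^{2n}p)\land\Diamond Z)$. In general this sentence is too weak, because it may find the grants on different paths.

\subsection{Set theoretic construction of models}

We play the game in a version of the cumulative hierarchy whose elements carry letters. Let $W_0$ contain one state $\bar a$ for each letter $a$, and let
\[
W_{i+1}=W_i\cup\{(a,C)\mid a\text{ is a letter and }\emptyset\ne C\subseteq W_i\}.
\]
The model $\U$ has the domain $\bigcup_iW_i$. The state $\bar a$ has the letter $a$ and is its own only successor; we call it a \emph{sink}. The state $(a,C)$ has the letter $a$, and its successors are the members of $C$.

Every state of $\U$ generates a finite submodel. Hence two formulas that are equivalent on finite models agree at all states of $\U$.

\begin{definition}
A \emph{block system} consists of a finite set $L$ of at least two \emph{labels}, a label $o\in L$, a \emph{length} $\ell\ge2$, a sink $g$, and, for each pair $(x,z)\in L^2$, letters $a_1,\dots,a_\ell$ and a set $E$ of sinks. For a nonempty finite set $C$ of states, let
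\[
s_\ell=(a_\ell,C),\qquad s_i=(a_i,\{s_{i+1}\})\ \text{ for }1<i<\ell,\qquad s_1=(a_1,\{s_2\}\cup E).
\]
We denote the state $s_1$ by $[x,z;C]$ and call $s_1,\dots,s_\ell$ its \emph{chain}. The \emph{block states} form the least set that contains $g$ and contains $[x,z;C]$ whenever $C$ consists of block states.
\end{definition}

We are interested in properties saying that the first label of each block repeats the second label of the block two places earlier. A block then has to pass on a label that it cannot see.

\begin{definition}
Fix a block system and a set $\bbA$ of states of $\U$. A block state $s$ \emph{accepts} a pair $(u,v)\in L^2$ if
\[
[\,o,u;\{[\,o,v;\{s\}\,]\}\,]\in\bbA .
\]
The set $\bbA$ is a \emph{relay} if the following conditions hold:
\begin{itemize}
\item[(R1)] The sink $g$ accepts every pair.
\item[(R2)] If $C$ is a nonempty finite set of block states, then $[x,z;C]$ accepts $(u,v)$ if and only if $x=u$ and some member of $C$ accepts $(v,z)$.
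\end{itemize}
\end{definition}

\begin{lemma}\label{ctlrelay}
The set of states of $\U$ that satisfy $\alpha_n$ is a relay for a block system with $|L|=\binom{n}{\lfloor n/2\rfloor}$ and $\ell=n$.
\end{lemma}

\begin{proof}
The labels are the subsets of $\{1,\dots,n\}$ with $\lfloor n/2\rfloor$ elements, and $o$ is any label. For the pair $(x,z)$, the letter $a_i$ contains $p$ if and only if $i\in x$, and contains $q$ if and only if $i\in z$. The set $E$ is empty, and $g$ is the sink with the letter $\{p\}$.

By the definition of $\psi_n$, a state $s$ accepts $(u,v)$ if and only if some path from $s$ satisfies $\psi_n$, has $p$ at its $i$th state for every $i\in u$, and has $p$ at its $(n+i)$th state for every $i\in v$. This gives (R1).

A path from $[x,z;C]$ consists of the chain, followed by a path $\pi$ from a member of $C$. It meets the three requirements exactly when $u\subseteq x$ and $\pi$ satisfies $\psi_n$, has $p$ at its $i$th state for every $i\in v$, and has $p$ at its $(n+i)$th state for every $i\in z$. Since all labels have the same cardinality, $u\subseteq x$ means that $u=x$. This gives (R2).
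\end{proof}

\subsection{Colorings and winning strategies in $\CG_k$}

Fix a block system and colorings $c_1,c_2,\dots$ of $\U$. If $[x,z;C]$ has the chain $s_1,\dots,s_\ell$, then its \emph{$t$-profile} is the tuple
\[
\bigl(c_{t+\ell}(s_1),\,c_{t+\ell-1}(s_2),\,\dots,\,c_{t+1}(s_\ell)\bigr).
\]

\begin{lemma}\label{profile}
If $C$ and $C'$ are $t$-matched, and $[x,z;C]$ and $[x,z;C']$ have the same $t$-profile, then $[x,z;C]\approx_{t+\ell}[x,z;C']$.
\end{lemma}

\begin{proof}
Let the chains be $s_1,\dots,s_\ell$ and $s'_1,\dots,s'_\ell$. They have the same letters. We have $s_\ell\approx_{t+1}s'_\ell$ by assumption, and $s_i\approx_{t+\ell+1-i}s'_i$ follows by downward induction on $i$. For $i=1$, each sink in $E$ is matched with itself.
\end{proof}

The strategy of D is based on the following count. From many pairs of equivalent states she builds one new state for each subset of the pairs. Any two of these states accept different things, so they form a complete graph in the sense of \cite{HV}. S has too few colors for this graph, and the monochromatic edges give D the pairs for the next level.

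\begin{lemma}\label{strategy}
Let $\bbA$ be a relay for a block system with $N$ labels and length $\ell$. If $k^\ell\le2^{N/4}$, then D has a winning strategy in $\CG_k(\bbA,\overline{\bbA})$.
\end{lemma}

\begin{proof}
Let S choose $T$ and his colorings. We show by induction that the following holds for every $j\ge0$.
\begin{itemize}
\item[$(*)$] There are a label $v_j$, a set $L_j\subseteq L$ with $|L_j|\ge N/2$, and for each $y\in L_j$ two block states $s^+_y\approx_{j\ell}s^-_y$ of the form $[y,\cdot\,;\cdot\,]$, such that $s^+_y$ accepts $(y,v_j)$ and $s^-_y$ does not.
\end{itemize}

For $j=0$, choose a label $o'\ne o$, and let $v_0=o$ and $L_0=L$. Put
\[
s^+_y=[y,o;\{g\}]\qquad\text{and}\qquad s^-_y=[y,o;\{[o',o;\{g\}]\}].
\]
By (R1) and (R2), the first state accepts $(y,o)$ and the second does not. They are related by $\approx_0$, as all states are.

Assume that $(*)$ holds for $j$. For $I\subseteq L_j$ and $x\in L$, define
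\[
C_I=\{s^+_y\mid y\in I\}\cup\{s^-_y\mid y\in L_j\setminus I\}
\qquad\text{and}\qquad
s(x,I)=[x,v_j;C_I].
\]
Any two of the sets $C_I$ are $j\ell$-matched. By (R2), the states $s^+_y$ and $s^-_y$ accept only pairs whose first component is $y$. Hence some member of $C_I$ accepts $(y,v_j)$ if and only if $y\in I$. Using (R2) once more, we obtain
\begin{equation}\label{eq}
s(x,I)\text{ accepts }(x,y)\quad\Longleftrightarrow\quad y\in I .
\end{equation}

Fix $x$, and color each set $I\subseteq L_j$ by the $j\ell$-profile of $s(x,I)$. There are at most $k^\ell\le2^{N/4}$ colors, so some color class $\mathcal I_x$ has at least $2^{|L_j|-N/4}$ members. Let $F_x$ be the set of labels that belong to some, but not all, members of $\mathcal I_x$. A member of $\mathcal I_x$ is determined by its intersection with $F_x$. Therefore
\[
|F_x|\ge|L_j|-N/4\ge|L_j|/2 .
\]

Summing over all $x\in L$, we see that some label $v_{j+1}\in L_j$ belongs to $F_x$ for at least $N/2$ labels $x$. Let $L_{j+1}$ be the set of these $x$. For each $x\in L_{j+1}$, choose $I,I'\in\mathcal I_x$ with $v_{j+1}\in I$ and $v_{j+1}\notin I'$. By Lemma~\ref{profile} we have $s(x,I)\approx_{(j+1)\ell}s(x,I')$. By \eqref{eq}, the first of these states accepts $(x,v_{j+1})$ and the second does not. Thus $(*)$ holds for $j+1$.

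Finally, take $j$ with $j\ell\ge T$ and any $y\in L_j$, and let
\[
s=[\,o,y;\{[\,o,v_j;\{s^+_y\}\,]\}\,]\qquad\text{and}\qquad s'=[\,o,y;\{[\,o,v_j;\{s^-_y\}\,]\}\,].
\]
Then $s\in\bbA$ and $s'\notin\bbA$. The colorings $c_t$ are constant for $t>j\ell$, so two applications of Lemma~\ref{profile} give $s\approx_{(j+2)\ell}s'$. D wins by choosing the position $((j+2)\ell,s,s')$.
\end{proof}

\begin{theorem}\label{relay}
Let $\bbA$ be a relay for a block system with $N$ labels and length $\ell$. If a clean sentence $\varphi$ defines $\bbA$ in $\U$, then $\dg(\varphi)>2^{N/(4\ell)-1}$.
\end{theorem}

\begin{proof}
Let $m=\dg(\varphi)$. By Theorem~\ref{sound}, S has a winning strategy in $\CG_{2m}(\bbA,\overline{\bbA})$. So D does not have one, and Lemma~\ref{strategy} implies that $(2m)^\ell>2^{N/4}$.
\end{proof}

\begin{theorem}\label{ctl}
Let $n\ge2$, and let $\varphi$ be an $\Lmu$-sentence that is equivalent to $\alpha_n$ on finite models. Then
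\[
\sz(\varphi)>2^{\,2^n/(4n(n+1))-1}.
\]
If $\varphi$ is clean, the same bound holds for $\dg(\varphi)$.
\end{theorem}

\begin{proof}
It is enough to prove the second claim. The formulas $\varphi$ and $\alpha_n$ hold at the same states of $\U$. The bound now follows from Lemma~\ref{ctlrelay} and Theorem~\ref{relay}, because $\binom{n}{\lfloor n/2\rfloor}\ge2^n/(n+1)$.
\end{proof}

Since $\alpha_n$ has size $2n+5$, this matches the upper bound recalled in Section 2.

\begin{corollary}
The worst-case size of the smallest $\Lmu$-sentence equivalent to a $\CTLs$-formula of size at most $m$ is $2^{2^{\Theta(m)}}$. The lower bound needs only one path quantifier and two proposition symbols.
\end{corollary}

\begin{remark}
Dualizing a sentence does not change its size. So Theorem~\ref{ctl} applies also to $\neg\alpha_n$, which says that all paths satisfy $\tF(q\land\tX^{2n}\neg p)$. Hence two exponentials are already needed for LTL with its usual universal interpretation, even for properties of finite prefixes.
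\end{remark}

\subsection{Succinctness of the two-way $\mu$-calculus}

The two-way $\mu$-calculus \cite{Vardi} has additional operators $\Diamond^-$ and $\Box^-$ that refer to predecessors. On a tree, a sentence can use them to look up the request that is due at the current state. Let
\[
\gamma_n:=\nu Z.\bigl((p\lor(\Box^-)^{2n}\neg q)\land\Diamond Z\bigr).
\]
This sentence has size $2n+7$. It holds at the root of a tree if and only if $\alpha_n$ does.

\begin{corollary}
At the roots of trees, the two-way $\mu$-calculus is doubly exponentially more succinct than $\Lmu$.
\end{corollary}

\begin{proof}
Suppose that an $\Lmu$-sentence $\varphi$ agrees with $\gamma_n$ at the roots of all trees. Both $\varphi$ and $\alpha_n$ are invariant under unraveling, so they are equivalent on all models. Now apply Theorem~\ref{ctl}.
\end{proof}

\section{Succinctness of $\ATLs$ over $\AMC$}

For the lower bound it suffices to consider turn-based games of two players, which are a special case of the game structures of \cite{AHK}. We view them as Kripke models with a proposition symbol $b$. Player 2 chooses the successor at the states where $b$ holds, and player 1 chooses it elsewhere. The $\ATLs$-formula $\coal{1}\psi$ holds at a state if player 1 has a strategy all of whose plays from that state satisfy $\psi$.

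The logic $\AMC$ is defined like $\Lmu$, with the operators $\coal{A}\tX$ for $A\subseteq\{1,2\}$ and their duals in place of $\Diamond$ and $\Box$. On our models each of these operators acts as $\Diamond$ or as $\Box$, depending only on the truth value of $b$. For example, $\coal{1}\tX\theta$ is equivalent to $(\neg b\land\Diamond\theta)\lor(b\land\Box\theta)$. This replacement copies $\theta$, but identical copies are counted once in the DAG-size and do not affect cleanness. So a clean $\AMC$-sentence of DAG-size $m$ is equivalent on our models to a clean $\Lmu$-sentence of DAG-size at most $5m+2$.

We go one power set higher than before: a label is now a set of subsets of an $n$-element set. Let $n\ge1$ and $\Phi=\{b,e,p_1,\dots,p_n\}$, and call the subsets of $\{p_1,\dots,p_n\}$ \emph{codes}. The symbol $b$ will mark the beginning of a block, and $e$ will mark a sink where player 2 ends the play. Writing $\mathrm{later}(\theta)$ for $\tX\tF(b\land\theta)$, we define
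\begin{align*}
\mathrm{two}&:=\mathrm{later}(\mathrm{later}(\top))\land\neg\,\mathrm{later}(\mathrm{later}(\mathrm{later}(\top))),\\
\mathrm{match}&:=\textstyle\bigwedge_{i=1}^n\bigl(p_i\leftrightarrow\tF(e\land p_i)\bigr),\\
\beta_n&:=\coal{1}\Bigl(\tF e\to\tG\bigl((b\land\mathrm{two})\to\tX(\neg b\tU(\neg b\land\mathrm{match}))\bigr)\Bigr).
\end{align*}
The formula $\mathrm{two}$ says that $b$ holds at exactly two later positions. The formula $\mathrm{match}$ compares the current code with the code of the sink, a device familiar from the doubly exponential lower bound for translating LTL into deterministic automata \cite{KV}. The size of $\beta_n$ is $O(n)$.

\begin{lemma}\label{atlrelay}
The set of states of $\U$ that satisfy $\beta_n$ is a relay for a block system with $|L|=\binom{2^n}{2^{n-1}}$ and $\ell=2^{n-1}+1$.
\end{lemma}

\begin{proof}
The labels are the sets of $2^{n-1}$ codes, and $o$ is any label. For the pair $(x,z)$, let $a_1=\{b\}$, and let $a_2,\dots,a_\ell$ list the codes in $z$. The set $E$ consists of the sinks with the letters $\{e\}\cup d$ for $d\in x$. The sink $g$ has the empty letter.

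Consider the game starting from a block state. The only choice of player 2 is whether to leave for a sink in $E$ at the beginning of a block. Fix a strategy for player 1. If player 2 never leaves, the play passes through finitely many blocks, with label pairs $(x_1,z_1),\dots,(x_J,z_J)$, and then stays in $g$. This play satisfies the goal of $\beta_n$, since $e$ never holds.

Every other play consistent with the strategy leaves at the beginning of some block $j\le J$, for a sink with a code $d\in x_j$. If $j\le2$, no position satisfies $b\land\mathrm{two}$, and the goal holds. If $j\ge3$, the only such position is the beginning of block $j-2$, and the goal holds if and only if $d\in z_{j-2}$.

All labels have the same cardinality, so the strategy is winning if and only if $x_j=z_{j-2}$ whenever $3\le j\le J$. Consequently, $s$ accepts $(u,v)$ if and only if some sequence of blocks leading from $s$ to $g$, prefixed with the pairs $(o,u)$ and $(o,v)$, has this property. For $s=g$ there is nothing to check, which gives (R1). For $s=[x,z;C]$, the condition for $j=3$ is $x=u$, and the conditions for $j>3$ say that the chosen member of $C$ accepts $(v,z)$. This gives (R2).
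\end{proof}

\begin{theorem}
Let $\varphi$ be a clean $\AMC$-sentence that is equivalent to $\beta_n$ on finite turn-based games. Then
\[
5\cdot\dg(\varphi)+2>2^{\,2^{2^n-2n-3}-1}.
\]
\end{theorem}

\begin{proof}
We replace $\varphi$ by a clean $\Lmu$-sentence as described above, and apply Lemma~\ref{atlrelay} and Theorem~\ref{relay}. Here $N\ge2^{2^n}/(2^n+1)\ge2^{2^n-n-1}$ and $\ell\le2^n$, so $N/(4\ell)\ge2^{2^n-2n-3}$.
\end{proof}

Together with the upper bound in Section 2, this determines the cost of the translation.

\begin{corollary}
The worst-case size of the smallest $\AMC$-sentence equivalent to an $\ATLs$-formula of size at most $m$ is $2^{2^{2^{\Theta(m)}}}$.
\end{corollary}

\section{Conclusion}

We have shown that a clean $\Lmu$-sentence with $m$ distinct subformulas is preserved by bisimulation games that respect suitable colorings with $2m$ colors. Combining this with repeated use of the power set construction, we proved that translating $\CTLs$ into $\Lmu$ costs exactly two exponentials, and that translating $\ATLs$ into $\AMC$ costs exactly three.

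The results concern formulas, with or without sharing of subformulas. They do not extend to equation systems, for which the known translations are smaller by one exponential. For sentences in which different fixed points reuse a variable, we obtain the bound on the size but not on the DAG-size.

Some questions remain. Our models have states with exponentially many successors or more, and we do not know whether Theorem~\ref{ctl} holds on models of outdegree two. It would also be interesting to know whether the second exponential is needed for those $\CTLs$-formulas that have an equivalent in CTL. The strategy of D uses models whose depth grows with the size of the sentence, so this question may call for a different construction.

\end{document}
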